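\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\M{\mathfrak M}
\def\ov{\overline}
\def\si{\sigma}
\def\ep{\epsilon}
\def\om{\omega}
\def\vph{\varphi}
\def\bpar{\bar\partial}
\def\cok{\operatorname{coker}}
\def\ind{\operatorname{ind}}
\def\sgn{\operatorname{sgn}}
\def\Aut{\operatorname{Aut}}

\begin{document}

\title{On the Number of Embedded Curves\\ in a Rigid Calabi-Yau Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a generic almost complex structure on a symplectic Calabi-Yau threefold,
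the simple holomorphic curves are embedded and super-rigid, and so can be counted with signs.
In primitive homology classes these counts are known to be invariants.
We show that in all other classes they are essentially arbitrary.
On a simply connected threefold, any finite collection of them, in any genera,
can be prescribed up to an error of one, and exactly in the classes divisible by two.
On the Fermat quintic this phenomenon occurs arbitrarily $C^1$-close to the integrable structure.
We also show that super-rigidity is not an open condition.
On an open set of structures accumulating at every smooth quintic,
the number of tori of a generic structure exceeds any given function of the degree infinitely often.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $(X,\om)$ be a closed connected symplectic $6$-manifold with $c_1(X)=0$.
We denote by $\J$ the space of smooth $\om$-tame almost complex structures on $X$,
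with the $C^{\infty}$-topology unless stated otherwise.
We call $J\in\J$ {\tt rigid} if the simple $J$-holomorphic curves are embedded,
pairwise disjoint, and super-rigid; see Subsection~\ref{review_subs}.
By a theorem of Wendl~\cite{W}, a generic $J$ is rigid.
For a rigid $J$ there are finitely many embedded curves of genus $g$
in a class $A\in H_2(X;\Z)$, and each has a sign. Let
$$n_g(A;J)\in\Z$$
be the sum of these signs.
On a quintic threefold $Y\subset\P^4$, we write $n_g(d;J)$ if $A$ is $d$ times the class of a line.

Rigidity was introduced in order to read Gromov-Witten invariants as counts of actual curves.
This works if $A$ is primitive: $n_g(A;J)$ is then independent of $J$; see \cite{Z,DW2}.
For the quintic, Li and Zinger \cite[Propositions 1.3 and 1.4]{LZ} proposed formulas
that would determine all the numbers $n_0(d;J)$ and $n_1(d;J)$ from the GW-invariants.
It has since been understood that the count in a non-primitive class can jump as $J$ varies.
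In this paper we determine, up to an error of one, which values the counts take.

\begin{thm}\label{main_thm}
Suppose $X$ is simply connected.
Let $(A_1,g_1),\ldots,(A_q,g_q)$ be distinct pairs such that $g_i\ge0$, $\om(A_i)>0$,
and $A_i$ is divisible by an integer greater than one.
For all $m_1,\ldots,m_q\in\Z$, there exists a rigid $J\in\J$ such that
$$n_{g_i}(A_i;J)\in\{m_i,m_i+1\}\quad\forall\,i
\qquad\hbox{and}\qquad
n_{g_i}(A_i;J)=m_i\quad\hbox{if}~~A_i\in2H_2(X;\Z).$$
These $q$ counts are the same for all rigid structures sufficiently close to $J$.
\end{thm}

Thus, the only functions of finitely many such counts that can be independent of $J$
are those that survive arbitrary changes of this kind.
In particular, the counts in non-primitive classes obey no universal polynomial identity,
sign rule, or bound.
This cannot be avoided by staying near a Kahler structure.

\begin{thm}\label{quintic_thm}
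Let $(d_1,g_1),\ldots,(d_q,g_q)$ be distinct pairs with $d_i\ge2$ and $g_i\ge0$,
and let $m_1,\ldots,m_q\in\Z$.
On a smooth quintic threefold $Y$, the rigid structures $J$ such that
$$n_{g_i}(d_i;J)\in\{m_i,m_i+1\}\qquad\forall\,i$$
are $C^0$-dense in $\J$.
If $Y$ is the Fermat quintic and $d_i\ge g_i+2$ for all $i$,
such structures exist arbitrarily $C^1$-close to the integrable structure $J_0$.
\end{thm}

For example, the instanton numbers of $Y$ in degrees $2,3,\ldots$ are $609250$, $317206375,\ldots$
By Theorem~\ref{quintic_thm}, for every $d_0$ there are rigid structures arbitrarily $C^1$-close
to the Fermat structure whose signed number of rational curves is $0$ or $1$
in each of the degrees $2,\ldots,d_0$.

The last theorem concerns the actual number of curves, in all degrees at once.

\begin{thm}\label{growth_thm}
There is an open subset $\U\subset\J$ with the following properties.\\
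(1) The structures with a circle of pairwise disjoint embedded holomorphic tori are dense in $\U$.
In particular, the set of rigid structures has no interior point in $\U$.\\
(2) For every function $f:\R\to\R$, a generic $J\in\U$ has more than $f(\om(A))$
embedded holomorphic tori of class $A$ for a sequence of classes $A$ with $\om(A)\to\infty$.\\
(3) The set $\U$ is nonempty if $X$ is simply connected.
If $X$ is a smooth quintic, $\U$ is $C^0$-dense in $\J$ and its $C^{\infty}$-closure contains $J_0$.
\end{thm}

These results have the following limits.
We do not decide which of the two values in Theorem~\ref{main_thm} can occur
if $A_i$ is not divisible by two, and we prescribe only finitely many counts at a time.
Our structures are tame, and we do not claim that they can be taken compatible.
Nothing here bears on Clemens's conjecture, which concerns integrable structures.

The proof of Theorem~\ref{main_thm} runs as follows.
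For all $d\ge2$ and $h\ge0$, we construct a Cauchy-Riemann operator over $\P^1$
which is degenerate in exactly two ways.
It has a nowhere-zero solution, and it has one further solution
on a single cover of degree $d$ and genus $h$.
We then insert into $X$ an arc of holomorphic spheres with this normal operator.
An arbitrarily small perturbation breaks the arc into any number of pairs of spheres of opposite signs.
Each sphere can be placed on either side of the wall defined by the cover.
The two spheres of a pair cancel in all lower counts,
but if they lie on different sides, their $d$-fold covers of genus $h$ do not cancel.
Since the GW-invariant is fixed, embedded curves must make up the difference.

\subsection{Rigidity and Wall-Crossing}

Generic super-rigidity was conjectured by Bryan and Pandharipande~\cite{BP}
and is the Rigidity Conjecture of~\cite{LZ}.
After partial results of Eftekhary~\cite{E}, it was proved in~\cite{W}; see also~\cite{DW1}.
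Theorems~\ref{quintic_thm} and~\ref{growth_thm} contradict
Propositions~1.3 and~1.4 of~\cite{LZ} and the remark there that rigidity is an open condition.
They do not affect the genus-one formula of \cite[Theorem~1.1]{LZ},
which is not deduced from these two propositions.

Bifurcations of embedded curves from multiple covers were first analyzed by Taubes~\cite{T},
for tori in dimension four.
In dimension six they are discussed in \cite{E,W,DW3},
and Ionel and Parker~\cite{IP} circumvent them in their proof of the Gopakumar-Vafa formula.
The work closest to ours is that of Bai and Swaminathan~\cite{BS}.
They compute the jump across an elementary wall and correct the count in twice a primitive class.
We use their formula for the jump of an Euler number.
What we add is the existence of suitable walls in every degree and genus,
and a way of crossing each of them any number of times, in either direction,
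without changing the lower counts.

Theorem~\ref{growth_thm} is an analogue of Kaloshin's theorem~\cite{Ka}
on the growth of the number of periodic points of diffeomorphisms.
Two ideas are borrowed from dynamics:
making a family of solutions infinitely degenerate before perturbing it,
and using the normal form at a resonance of high order.

\section{Preliminaries}

\subsection{Review of Key Definitions}\label{review_subs}

Curves and covers are closed and connected, unless stated otherwise.
The {\tt type} of a curve is the pair $(A,g)$ formed by its class and genus.
An embedded $J$-holomorphic curve $C\subset X$ has a normal operator $D_C$.
This is a real Cauchy-Riemann operator of index zero on the normal bundle,
i.e.~a $\bpar$-operator plus a real-linear term of order zero.
Any small change in $D_C$ can be realized by a small change in $J$
which is supported near $C$ and keeps $C$ holomorphic.
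The curve $C$, or the operator $D_C$, is {\tt super-rigid} if $\vph^*D_C$ is injective
for every branched cover $\vph$ of $C$.
If $D_C$ is invertible, $\sgn(D_C)$ is the parity of the spectral flow to a complex-linear isomorphism,
and $C$ has a unique small {\tt deformation} for every $J'$ near $J$.

Suppose $\vph^*D$ is injective for every stable map $\vph\in\ov\M_h(C,k)$.
The cokernels then form an orbibundle over $\ov\M_h(C,k)$,
oriented by the canonical orientation of the determinant line.
Let $e_{k,h}(D)$ be the integral of its euler class over the virtual class.
This number is locally constant in $D$, and $e_{1,g}(D)=\sgn(D)$ if $g$ is the genus of $C$.
We denote the GW-invariants of $X$ by $N_g(A)$.

\begin{thm}\label{generic_thm}
(1) Let $U\subset X$ be open, $J_{\rm fix}\in\J$, and $Z\subset X$ a compact $3$-dimensional
submanifold with boundary.
For a generic $J\in\J$ equal to $J_{\rm fix}$ outside of $U$, the simple curves that meet $U$
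are embedded, super-rigid, pairwise disjoint, and disjoint from $Z$.\\
(2) Suppose $J_n\to J$ and $C$ is an embedded super-rigid $J$-holomorphic curve.
If a sequence of simple $J_n$-holomorphic curves converges to a stable map with image $C$,
then for large $n$ these curves are the deformations of $C$.\\
(3) For a generic $J\in\J$,
\begin{equation}\label{gw_e}
N_g(A)=\sum_{k[C]=A}e_{k,g}(D_C),
\end{equation}
where the sum is over $k\ge1$ and the embedded curves $C$ of genus at most $g$.
\end{thm}

Super-rigidity in (1) is \cite[Theorem~A]{W}, which holds for tame structures as well.
The rest of (1) is standard transversality for simple curves; see \cite{MS,OZ}.
Part (2) is proved in \cite[Appendix~B]{W}.
Part (3) is deduced from \cite[Theorem~1.2]{Z} in \cite[Section~1.1]{W}.

Until Section~\ref{tori_sec}, $N\to\P^1$ is the smooth complex vector bundle
of rank $2$ and degree $-2$, and $D$ is a real Cauchy-Riemann operator on $N$.
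Let $B\subset\P^1$ be finite, and let $V$ be a real local system on $\P^1-B$ with finite monodromy.
The {\tt twisted operator}
$$D_V: L^2_1(N\otimes_{\R}V)\longrightarrow L^2(\Lambda^{0,1}\otimes N\otimes_{\R}V)$$
acts by $D$ on the components of a section in a flat local frame of $V$.
It is the invariant part of an elliptic operator on the Galois cover defined by $V$,
and so is Fredholm.
It depends smoothly on $B$, once the domains are identified by diffeomorphisms of $\P^1$.
If $\gamma_b$ is the monodromy around $b$, then
\begin{equation}\label{ind_e}
\ind_{\R}D_V=-2\sum_{b\in B}\big(\dim V-\dim V^{\gamma_b}\big);
\end{equation}
see \cite[Section~4]{W}.
Indeed, the invariant holomorphic sections of $V\otimes\C$ on the Galois cover
form a bundle on $\P^1$ whose degree is $-1/2$ times the above sum, and $\chi(N)=0$.
If $V_{\vph}$ is the permutation local system of a cover $\vph$,
then $D_{V_{\vph}}$ is $\vph^*D$.

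An operator $D$ satisfies {\tt Petri's condition at $x\in\P^1$} if the following holds.
Whenever $s_1,\ldots,s_k$ are $\R$-linearly independent germs at $x$ of solutions of $Ds=0$,
$\eta_1,\ldots,\eta_k$ are germs of solutions of the formal adjoint equation, and
$$\sum_j s_j\otimes_{\R}\eta_j=0\qquad\hbox{near}~x,$$
all $\eta_j$ vanish.
We fix a separable Banach space $\A$ of terms of order zero
which is continuously and densely embedded in the space of all smooth such terms.

\begin{thm}[{\cite[Section~5]{W}, \cite{DW1}}]\label{petri_thm}
For every $D$ and $x$, the set of $T\in\A$ such that $D+T$ violates Petri's condition at $x$
has infinite codimension: for every $c$, it is covered by the images of countably many
Fredholm maps of index at most $-c$.
\end{thm}

By the Sard-Smale theorem, the preimage of such a set under a Fredholm map is meager.
Theorem~\ref{petri_thm} and~(\ref{ind_e}) also imply that super-rigid operators are dense.
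This is the linear version of Theorem~\ref{generic_thm}(1);
the argument is recalled in step~(3) of Subsection~\ref{wall_subs}.

\begin{prp}[{\cite[Theorem~1.11]{BS}}]\label{jump_prp}
Let $D_y$, $y\in[-1,1]$, be a smooth path of operators on $N$.
Suppose $\vph^*D_y$ is injective for all $(\vph,y)\in\ov\M_h(\P^1,d)\times[-1,1]$ except $(\vph_0,0)$,
where $\vph_0$ is a simply branched cover with smooth domain.
Suppose also that $\ker\vph_0^*D_0$ is spanned by one section $s$
and that differentiating the family of operators along $s$ gives an isomorphism
$$T_{\vph_0}\ov\M_h(\P^1,d)\oplus\R\longrightarrow\cok\vph_0^*D_0.$$
Then $e_{d,h}(D_1)-e_{d,h}(D_{-1})=\pm2/|\Aut(\vph_0)|$.
\end{prp}

The number $2$ appears because, over a small even-dimensional sphere around $(\vph_0,0)$,
the cokernel bundle is the tangent bundle.

\subsection{Components of the Proof}

Let $d\ge2$, $h\ge0$, and $r=2d+2h-2$.
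A simply branched cover of $\P^1$ of degree $d$ and genus $h$ has $r$ branch values,
which are local coordinates on $\ov\M_h(\P^1,d)$.
Its monodromy group is $S_d$.
Its permutation local system is $\R\oplus V$, where $V$ is the {\tt standard} local system of rank $d-1$.
By~(\ref{ind_e}), $\ind D_V=-2r$.
The automorphism group of the cover has order $2$ if $d=2$ and is trivial otherwise. We put
$$\delta(2)=1,\qquad \delta(d)=2\quad\hbox{if}~~d\ge3.$$

\begin{dfn}\label{crit_dfn}
An operator $D$ on $N$ is {\tt $(d,h)$-critical} if there is a simply branched cover $\vph_0$
of degree $d$ and genus $h$, with branch set $B$ and standard local system $V$, such that\\
${}\quad$ ($D1$) $\ker D$ is spanned by a nowhere-zero section $\si$;\\
${}\quad$ ($D2$) $\ker D_V$ is spanned by a nonzero section $s$, and $\ker\vph^*D=\R\,\vph^*\si$
for every cover $\vph\not\cong\vph_0$ of degree at most $d$;\\
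${}\quad$ ($D3$) there is a term $P$ of order zero such that $P\si=0$ and the map
$$\R^{2r}\oplus\R\longrightarrow\cok D_V,\qquad
(\dot B,y)\longmapsto(\partial_{\dot B}D_V)s+yPs,$$
is an isomorphism.
\end{dfn}

\begin{prp}\label{wall_prp}
If $m(d-1)>h$, there are $(d,h)$-critical operators arbitrarily $C^{\infty}$-close to
the $\bpar$-operator of $\O(m)\oplus\O(-m-2)$.
\end{prp}

Let $F:N\to\Lambda^{0,1}\otimes N$ be a smooth fiber-preserving map.
There is a unique almost complex structure $J_{D,F}$ on the total space of $N$
such that the projection is holomorphic, the fibers carry their given complex structures,
and the graph of a local section $u$ is holomorphic if and only if
$$Du+F(u)=0.$$
The normal operator of such a graph is $D$ plus the vertical derivative of $F$.
We write $J_D$ for $J_{D,0}$.

With each critical operator $D$, we fix $\si$ and $P$ as above,
a fiberwise linear function $a:N\to\R$ with $a(\si)=1$,
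and a smooth $N$-valued $(0,1)$-form $\nu$ not in the image of $D$.
A {\tt box} is a set
$$K=\big\{v\in N:\ |a(v)|\le\alpha,\ |v-a(v)\si|\le\beta\big\},\qquad \alpha,\beta>0.$$

\begin{dfn}
A {\tt $(d,h)$-reservoir} for $J\in\J$ is a box $K$, embedded in $X$, on which
$$J=J_{D,F},\qquad F(v)=\chi\big(a(v)\big)\nu,$$
where $D$ is $(d,h)$-critical and $\chi$ is a smooth nonnegative function
whose zero set is an interval $[-c_0,c_0]$ with $0<c_0<\alpha$.
\end{dfn}

The graphs of $c\si$ with $|c|\le c_0$ are disjoint holomorphic spheres.
We call them the {\tt spheres of the reservoir} and their union its {\tt core}.
Their homology class is the {\tt class of the reservoir}.

\begin{prp}\label{count_prp}
Let $(A_1,g_1),\ldots,(A_q,g_q)$ be distinct types, with $A_i=d_iB_i$ and $d_i\ge2$.
Suppose $J\in\J$ has pairwise disjoint reservoirs $K_1,\ldots,K_q$,
where $K_i$ is a $(d_i,g_i)$-reservoir of class $B_i$.
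For all $m_1,\ldots,m_q\in\Z$, every neighborhood of $J$ contains a rigid structure $J'$ such that
$$m_i\le n_{g_i}(A_i;J')<m_i+\delta(d_i)\qquad\forall\,i.$$
\end{prp}

We prove Proposition~\ref{wall_prp} in Subsection~\ref{wall_subs}
and Proposition~\ref{count_prp} in Subsection~\ref{count_subs}.
Theorems~\ref{main_thm} and~\ref{quintic_thm} are deduced from them in Subsection~\ref{thm_subs}.
The proof of Theorem~\ref{growth_thm} is independent of these two propositions.

\section{On Critical Cauchy-Riemann Operators}

\subsection{Proof of Proposition~\ref{wall_prp}}\label{wall_subs}

(1) Let $D_0$ be the $\bpar$-operator of $\O(m)\oplus\O(-m-2)$.
Choose a simply branched cover $\vph$ of degree $d$ and genus $h$,
with branch set $B_0$ and standard local system $V$.
By Riemann-Roch,
$$h^0\big(\vph^*\O(m)\big)\ge dm+1-h>m+1.$$
Thus, $(D_0)_V$ has a nonzero solution $s$ with values in $\O(m)\otimes_{\R}V$.
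Choose also a nonzero $\si\in H^0(\O(m))$.

On a small disk in $\P^1-B_0$, let $s_1,\ldots,s_{d-1}$ be the components of $s$ in a flat frame,
and put $s_0=\si$.
We view these as holomorphic functions.
They are linearly independent over $\C$.
Indeed, their linear relations form a monodromy-invariant subspace of the dual of $\C\oplus(V\otimes\C)$.
The two summands are irreducible and not isomorphic,
and neither consists of relations, since $\si$ and $s$ are nonzero.

We claim that the map
\begin{equation}\label{onto_e}
\A\longrightarrow\cok D_0\oplus\cok(D_0)_V,\qquad T\longmapsto(T\si,Ts),
\end{equation}
is onto.
A functional vanishing on its image is given on the disk by
holomorphic sections $\eta_0,\ldots,\eta_{d-1}$ of $K_{\P^1}\otimes N^*$.
Testing it against complex-antilinear terms $T$ supported in the disk, we obtain
$$\sum_j\ov{s_j(z)}\,\eta_j(z)=0.$$
Comparing Taylor coefficients in $z$ and $\bar z$ gives $\sum_j\ov{s_j(w)}\eta_j(z)=0$ for all $w$ and $z$.
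Hence all $\eta_j$ vanish on the disk, and the functional is zero by unique continuation.

(2) Let $\W$ be the space of tuples $(T,B,\si,s)$ near the one just constructed such that
$$D\si=0,\qquad D_Vs=0,\qquad\hbox{where}\quad D=D_0+T,$$
and $\si$ and $s$ are each normalized by a linear equation.
By~(1), after shrinking $\W$ we may assume that it is a Banach manifold
and that the analogue of~(\ref{onto_e}) is onto at each of its points.
The projection $\pi:\W\to\A$ is Fredholm.
Fix a countably infinite subset $S\subset\P^1$.
By Theorem~\ref{petri_thm}, at a generic point of $\W$
the operator $D$ satisfies Petri's condition at every point of $S$.

(3) We show that at a generic point of $\W$ there are no further solutions.
Let $V'$ be an irreducible real local system on $\P^1-B'$
with finite monodromy that is nontrivial around every point of $B'$.
We allow $B'=\emptyset$ and $V'=\R$.
Such pairs form countably many smooth families, of dimension $2|B'|$.
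Call a nonzero $s'\in\ker D_{V'}$ {\it new} unless $(B',V')$ is isomorphic to $(\emptyset,\R)$ or $(B,V)$
and $s'$ is a real multiple of $\si$ or $s$, respectively.

The local components of $\si$, $s$, and $s'$ are linearly independent over $\R$
if and only if $s'$ is new.
To see this, note that by unique continuation their relations form a local subsystem
of the dual of $\R\oplus V\oplus V'$.
It contains none of the three irreducible summands.
By Schur's lemma it can be nonzero only if $V'$ is isomorphic to $\R$ or $V$,
and the endomorphisms of these two systems are real scalars.

Consider the space of tuples $(T,B,\si,s,B',s')$ with $s'$ new and of norm one.
Suppose $D$ satisfies Petri's condition on $S$.
A functional vanishing on the image of the linearization of the three equations
vanishes on $(T\si,Ts,Ts')$ for all $T\in\A$.
By Petri's condition at a point of $S-(B\cup B')$ and unique continuation, it is zero.
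Thus, near such a tuple the space is a Banach manifold.
By~(\ref{ind_e}), its projection to $\W$ has index
$$2|B'|+\ind D_{V'}-1\le-1.$$
By the Sard-Smale theorem, a generic point of $\W$ admits no new solution.

Similarly, consider the subset of $\W\times\P^1$ given by $\si(x)=0$.
A functional obstructing its transversality solves the adjoint equations away from $B\cup\{x\}$,
and so vanishes if $D$ satisfies Petri's condition on $S$.
The projection of this subset to $\W$ has index $2-4<0$.
Thus, ($D1$) holds at a generic point of $\W$.

(4) We verify ($D2$) at such a point.
Let $\vph_0$ be the cover determined by $B$, and let $\vph$ be any cover of degree $k\le d$.
The trivial system occurs once in $V_{\vph}$.
By~(3), $\ker\vph^*D$ is larger than $\R\,\vph^*\si$ only if $V$ occurs in $V_{\vph}$.
In this case the index-$k$ subgroup of the fundamental group that defines $\vph$
fixes a nonzero vector of $V$.
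The stabilizer in $S_d$ of a nonzero vector of $V$ has index at least $d$,
with equality only if it is conjugate to $S_{d-1}$.
Therefore, $k=d$ and $\vph\cong\vph_0$.

(5) The dimension of $\ker d\pi$ is constant on the open subset of $\W$ where it is minimal.
If it were positive there, the fibers of $\pi$ would have positive dimension,
by the constant rank theorem.
This contradicts~(3).
We can thus choose a generic point at which $d\pi$ is injective.
This means that
$$\R^{2r}\longrightarrow\cok D_V,\qquad\dot B\longmapsto(\partial_{\dot B}D_V)s,$$
is injective.
The target has dimension $2r+1$.
By the surjectivity of~(\ref{onto_e}), there is $P_0\in\A$ such that
$P_0s$ spans a complement of the image and $P_0\si=-D\xi$ for a smooth section $\xi$.
Since $\si$ has no zeros, $\xi=\gamma\si$ for a smooth complex-linear endomorphism $\gamma$ of $N$.
The operator
$$P=P_0+D\gamma-\gamma D$$
has order zero, $P\si=0$, and $Ps$ equals $P_0s$ in $\cok D_V$.
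This gives ($D3$).

\subsection{Curves Near a Critical Sphere}

In this subsection, $D$ is $(d,h)$-critical.
The degree of a closed curve in $N$ is the degree of its projection to $\P^1$.
It is positive for a nonconstant $J_{D,F}$-holomorphic curve, and the curves of degree one are sections.
Lipschitz constants of $F$ are taken along the fibers.
The next lemma is a fibered variant of \cite[Theorem~1.8]{BS}.

\begin{lmm}\label{limit_lmm}
Suppose $2\le k<d$, or $k=d$ and $g\le h$.
Let $u_n:\Sigma_n\to N$ be simple $J_{D,F_n}$-holomorphic curves of degree $k$ and genus $g$,
where $F_n$ is $\ep_n$-Lipschitz on the image of $u_n$ and $\ep_n\to0$.
Then $(k,g)=(d,h)$, and the projections $\vph_n:\Sigma_n\to\P^1$ converge to $\vph_0$.
\end{lmm}

{\it Proof:} (1) We may pass to subsequences freely.
Subtract from $u_n$ the average of its $k$ values over each point of $\P^1$.
The result is not identically zero, since $u_n$ is simple.
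Rescale it to a continuous section $w_n$ of $\vph_n^*N$ with $\sup|w_n|=1$.
Away from the branch values, the local branches $w_{n,1},\ldots,w_{n,k}$ satisfy
\begin{equation}\label{branch_e}
\sum_jw_{n,j}=0,\qquad|Dw_{n,j}|\le2\ep_n.
\end{equation}
Trivialize $N$ locally, and let $p$ be a polynomial on $\C^2$.
The continuous functions $\sum_jp(w_{n,j})$ are uniformly bounded.
So are their $\bpar$-derivatives, outside of finite sets and hence as distributions.
These functions are therefore equicontinuous.
Since finitely many such sums embed the $k$th symmetric power of $\C^2$ into an affine space,
we may assume that the unordered tuples $\{w_{n,j}\}$ converge uniformly on $\P^1$.

(2) We may also assume that the branch sets converge to a finite set $B_{\infty}$
and that, over compact subsets of its complement, the covers $\vph_n$ eventually agree with
a fixed, possibly disconnected, unramified cover.
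Let $\Sigma$ be its smooth compactification.
By~(\ref{branch_e}) and elliptic estimates, $w_n$ converges to a solution $w$ of $Dw=0$
on the unramified cover.
Since $w$ is bounded, it extends to a solution on $\Sigma$.
Each component of $\Sigma$ has degree at most $k$.
It has genus at most $g$, since after removing small disks it embeds into $\Sigma_n$.

(3) Suppose no component of $\Sigma$ is $\vph_0$.
By ($D2$), $w$ is then a real multiple of $\si$ on each component.
These multiples are not all equal, since the branches of $w$ add up to zero
and $\sup|w|=1$ by uniform convergence.
As $\si$ has no zeros, the graphs of distinct multiples are disjoint.
By uniform convergence, $w_n(\Sigma_n)$ is disconnected for large $n$, which is impossible.

Thus, $\Sigma$ is $\vph_0$, and so $(k,g)=(d,h)$.
Each of the $r$ branch values of $\vph_0$ is a limit of branch values of $\vph_n$,
of which there are at most $r$.
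Since the monodromies agree, $\vph_n\to\vph_0$.

We call a pair $(k,g)$ {\tt low} if $k<d$, or if $k=d$ and $g<h$.

\begin{crl}\label{box_crl}
For every $G\ge0$, there exists $\ep>0$ with the following properties.
Suppose $F$ is $\ep$-Lipschitz on a box $K$.\\
(1) Every simple $J_{D,F}$-holomorphic curve in $K$ of low degree and genus $(k,g)$, with $g\le G$,
is a section.\\
(2) If $F(c\si)=\chi(c)\nu$ for all $c$, the holomorphic sections in $K$
are the sections $c\si$ with $\chi(c)=0$.
\end{crl}

{\it Proof:} The first claim follows from Lemma~\ref{limit_lmm}.
For the second, write a holomorphic section as $u=c\si+w$, where $c$ is the average of $a(u)$ over $\P^1$.
The graph of $c\si$ lies in $K$, and
$$Dw+\chi(c)\nu=F(c\si)-F(u).$$
The map $(w,t)\mapsto Dw+t\nu$ is an isomorphism onto $L^p$,
if $p>2$, $t\in\R$, and $w$ ranges over the $L^p_1$-sections with $a(w)$ of average zero.
Hence $\|w\|_{C^0}+|\chi(c)|\le C\ep\|w\|_{C^0}$, with $C$ independent of $F$ and $K$.
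The claim follows if $C\ep<1$.

\subsection{The Multiple-Cover Contributions}

For a $(d,h)$-critical operator $D$ and $x,y\in\R$, let
$$D_{x,y}\xi=D\xi+x\,a(\xi)\nu+yP\xi.$$

\begin{lmm}\label{euler_lmm}
There are a smooth function $y(x)$ with $y(0)=0$ and numbers $e_+,e_-$ with $|e_+-e_-|=\delta(d)$
such that the following holds for small $(x,y)$ with $x\neq0$.
The operator $D_{x,y}$ is invertible, its sign is a fixed multiple of the sign of $x$, and
$$e_{d,h}(D_{x,y})=\frac{x}{|x|}\,e_{\pm}\qquad\hbox{if}\quad\pm\big(y-y(x)\big)>0.$$
\end{lmm}

{\it Proof:} (1) We apply the results of the previous subsection to the linear map $F=D_{x,y}-D$.
By Corollary~\ref{box_crl}(2), $\ker D_{x,y}$ is zero if $x\neq0$ and is $\R\si$ if $x=0$.
Since $D_{x,y}\si=x\nu$, the crossing at $x=0$ is transverse, and the sign changes there.

A solution on a cover which is not pulled back from $\P^1$
factors through a simple curve in $N$ of degree at least two.
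By Lemma~\ref{limit_lmm}, among the covers of degree at most $d$ and genus at most $h$,
such solutions occur only near $\vph_0$.
Near $\vph_0$ they correspond to the zeros of a smooth map $(B,x,y)\mapsto\cok D_V$.
By ($D3$), its derivative in $(B,y)$ is invertible.
Its zero set is therefore a curve $(B(x),x,y(x))$.

It follows that $e_{d,h}(D_{x,y})$ is defined if $x\neq0$ and $y\neq y(x)$,
and is constant on each of the four resulting regions.
Let $e_{\pm}$ be its two values for $x>0$.
By Proposition~\ref{jump_prp}, $|e_+-e_-|=\delta(d)$.

(2) It remains to compare the two signs of $x$;
a similar cancellation is used in~\cite{IP}.
Fix a small $y\neq0$.
For every stable map $\vph\in\ov\M_h(\P^1,d)$, an element of $\ker\vph^*D_{0,y}$
is a multiple of $\si$ on each nonconstant component and is constant on the others.
Since the domain is connected and $\si$ has no zeros, this kernel is $\R\,\vph^*\si$.
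The cokernels thus form an orbibundle $\mathcal E$ of rank $2r+1$.

The section $[\vph^*\nu]$ of $\mathcal E$ has no zeros.
Otherwise, taking the trace over a nonconstant component would place $\nu$ in the image of $D_{0,y}$.
For small $x$, the operator $\vph^*D_{x,y}$ reduces to the finite-dimensional map
$$\R\,\vph^*\si\longrightarrow\mathcal E,\qquad\vph^*\si\longmapsto x[\vph^*\nu].$$
For either sign of $x$ the cokernel bundle is $\mathcal E/\R[\vph^*\nu]$.
The orientation it receives from the determinant line is reversed when $x$ changes sign.
So is its euler number.

\section{On the Signed Counts of Curves}

\subsection{Setup}

We now work in the setting of Proposition~\ref{count_prp}.
Put $\tau_i=(A_i,g_i)$, and order these types so that $\om(A_i)$ is nondecreasing
and $g_i<g_j$ whenever $i<j$ and $A_i=A_j$.
Let $G=\max g_i$.
The derivative of $\chi$ vanishes on $[-c_0,c_0]$.
After shrinking the boxes, we may thus assume that on each $K_j$
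the Lipschitz constant of $F$ is less than half of the number $\ep$ of Corollary~\ref{box_crl}.

For a type $\tau=(A,g)$, let
$$\D(\tau)=\big\{(A',g'):\ g'\le g,~~A'=A~\hbox{or}~\om(A')<\om(A)\big\}.$$
The image of a stable map of type $\tau$ is a connected union of simple curves with types in $\D(\tau)$.
A set $E$ of types of bounded area and of genus at most $G$ is {\tt closed}
if $\D(\tau)\subset E$ for all $\tau\in E$.
It is {\tt low for $K_j$} if $(k,g)$ is low, with respect to $(d_j,g_j)$, whenever $(kB_j,g)\in E$.
By the choice of the order, the closed set
$$E_i=\big(\D(\tau_i)-\{\tau_i\}\big)\cup\bigcup_{l<i}\D(\tau_l)$$
is low for $K_j$ if $j\ge i$, and the closed set $\D(\tau_i)$ is low for $K_j$ if $j>i$.

The reservoirs will be used up one at a time.
Given a structure and a list of its remaining reservoirs,
we call a simple curve {\tt free} if it is not a sphere of one of them.
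Let $E$ be closed and low for the remaining reservoirs.
The structure is {\tt $E$-clean} if its free curves with types in $E$ are embedded,
super-rigid, pairwise disjoint, and disjoint from the cores.
For $(A,g)\in E$, we then define $n_g(A;J)$ as the signed number of free curves.

\begin{lmm}\label{clean_lmm}
Suppose $J$ is $E$-clean.
For each remaining reservoir, fix a box $K_j'\subset K_j$ containing the core in its interior.\\
(1) There are finitely many free curves with types in $E$.\\
(2) Suppose $J'$ is sufficiently close to $J$ and is of the form $J_{D,F'}$ on each $K_j'$.
Then every simple $J'$-holomorphic curve with type in $E$ is either the deformation of one of these curves
or a section contained in some $K_j'$.\\
(3) If $(A,g)\in E$, then~(\ref{gw_e}) holds with the sum taken over the free curves.
\end{lmm}

{\it Proof:} Let $J_n\to J$ be structures as in~(2), possibly all equal to $J$,
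and let $u_n$ be simple $J_n$-holomorphic curves with types in $E$.
A subsequence converges to a stable map.
The simple $J$-holomorphic curves with types in $E$ are pairwise disjoint,
so the image of the limit is a single embedded curve $C$.
If $C$ is free, $u_n$ is its deformation for large $n$, by Theorem~\ref{generic_thm}(2).
Otherwise, $u_n$ eventually lies in some $K_j'$ and is a section, by Corollary~\ref{box_crl}(1).
If in addition $J_n=J$, it is a sphere of the reservoir, by Corollary~\ref{box_crl}(2).
This proves (1) and (2).

For (3), take the boxes $K_j'$ to be disjoint from the finitely many free curves.
On each of them, replace $\chi$ by $\chi+t$ for a small $t>0$,
and cut off this change just outside of the box.
By (2) and Corollary~\ref{box_crl}(2), the simple curves of the new structure with types in $E$
are exactly the free curves of $J$, with the same normal operators.
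The new structure is therefore $E$-clean, with no reservoirs.
We apply (2) to it and to a nearby generic structure, for which~(\ref{gw_e}) holds.
The claim follows, since each number $e_{k,g}$ is locally constant.

\subsection{Proof of Proposition~\ref{count_prp}}\label{count_subs}

(1) Call a structure {\it $i$-good} if it agrees with $J$ on $K_i,\ldots,K_q$
and satisfies the conclusion of Theorem~\ref{generic_thm}(1),
where $U$ is the complement of these boxes and $Z$ is the union of their cores.
A curve which does not meet $U$ lies in one box.
Thus, by Corollary~\ref{box_crl}, an $i$-good structure is $E$-clean
for every closed set $E$ which is low for $K_i,\ldots,K_q$.
A $(q+1)$-good structure is rigid.

We construct $i$-good structures $J_i$, as close to $J$ as we wish, such that
\begin{equation}\label{ind_hyp_e}
m_l\le n_{g_l}(A_l;J_i)<m_l+\delta(d_l)\qquad\forall\,l<i.
\end{equation}
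The structure $J_1$ exists by Theorem~\ref{generic_thm}(1).
Suppose $J_i$ is given.
Let $\mathcal C$ be the finite set of its free curves with types in $E_i$, and put
$$c=N_{g_i}(A_i)-\sum e_{k,g_i}(D_C),$$
where the sum is over the curves $C\in\mathcal C$ with $k[C]=A_i$ and type in $\D(\tau_i)-\{\tau_i\}$.
Let $M\in\Z$ be such that
\begin{equation}\label{M_e}
m_i\le c-M\delta(d_i)<m_i+\delta(d_i).
\end{equation}

(2) We now break up the reservoir $K_i$.
Choose a box $K_i'$ around its core which is disjoint from the curves of $\mathcal C$,
and points $c_1<\ldots<c_{2|M|}$ in $(-c_0,c_0)$.
Let $\theta(t)=\prod_l(t-c_l)$.
On $K_i'$, replace $F$ by
$$F'(v)=(\chi+\ep_1\theta)\big(a(v)\big)\nu+\psi\big(a(v)\big)Pv,$$
and cut off the change just outside of $K_i'$.
Here $\psi$ is a $C^{\infty}$-small function with $\psi(c_l)\neq0$ for all $l$,
and $\ep_1>0$ is chosen after $\psi$ and is much smaller.

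The zeros of $\chi+\ep_1\theta$ are the points $c_l$, and $P\si=0$.
By Corollary~\ref{box_crl}(2), the holomorphic sections in $K_i'$ are the $2|M|$ spheres $c_l\si$.
Their normal operators are
$$D_{x_l,y_l},\qquad x_l=\ep_1\theta'(c_l),\quad y_l=\psi(c_l).$$
The signs of the numbers $x_l$ alternate, and so the signs of the spheres add up to zero.
If $\ep_1$ is small, $y_l-y(x_l)$ has the sign of $\psi(c_l)$, which we are free to choose.
By Lemma~\ref{euler_lmm}, two consecutive spheres can be made to contribute
either $e_+-e_-$ or $e_--e_+$.
We choose the signs so that
\begin{equation}\label{sum_e}
\sum_le_{d_i,g_i}(D_{x_l,y_l})=M\delta(d_i).
\end{equation}

Finally, we change $F'$ near these spheres, keeping them holomorphic,
so that their normal operators become super-rigid.
If this change is small enough, it preserves their signs and~(\ref{sum_e}).
It also creates no new sections in $K_i'$,
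since the existing ones are nondegenerate and bounded families of sections are compact.
Denote the resulting structure by $J_i'$.

(3) By Lemma~\ref{clean_lmm}(2) applied to $J_i$, the simple $J_i'$-holomorphic curves with types in $E_i$
are the curves of $\mathcal C$, the $2|M|$ new spheres, and the spheres of $K_{i+1},\ldots,K_q$.
Thus, $J_i'$ is $E_i$-clean with respect to the reservoirs $K_{i+1},\ldots,K_q$.
By Theorem~\ref{generic_thm}(1), there is an $(i+1)$-good structure $J_{i+1}$ arbitrarily close to $J_i'$.
By Lemma~\ref{clean_lmm}(2) applied to $J_i'$, the free curves of $J_{i+1}$ with types in $E_i$
are the deformations of the curves of $\mathcal C$ and of the new spheres.
Since the signs of the latter cancel,
$$n_{g_l}(A_l;J_{i+1})=n_{g_l}(A_l;J_i)\qquad\forall\,l<i.$$

The structure $J_{i+1}$ is also $\D(\tau_i)$-clean, so Lemma~\ref{clean_lmm}(3) applies to $\tau_i$.
The curves of type $\tau_i$ contribute their signs to~(\ref{gw_e}).
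All other contributing curves have types in $E_i$ and have just been listed.
By~(\ref{sum_e}),
$$n_{g_i}(A_i;J_{i+1})=c-M\delta(d_i).$$
Together with~(\ref{M_e}), this gives~(\ref{ind_hyp_e}) for $i+1$.
We take $J'=J_{q+1}$.

\subsection{Proofs of Theorems~\ref{main_thm} and~\ref{quintic_thm}}\label{thm_subs}

By Proposition~\ref{count_prp}, it is sufficient to construct the reservoirs.
Suppose $J$ equals $J_D$ near an embedded sphere, where $D$ is $(d,h)$-critical.
Adding $\chi(a(v))\nu$ on a small box, with $\chi$ small,
and cutting off outside of the box produces a $(d,h)$-reservoir.
Thus, it is enough to obtain disjoint spheres with such linear neighborhoods.

{\it Proof of Theorem~\ref{main_thm}:}
Write $A_i=d_iB_i$ with $d_i\ge2$, taking $d_i=2$ whenever possible.
Since $X$ is simply connected, the classes $B_i$ are spherical.
Since $\om(B_i)>0$, they are represented by immersed symplectic spheres,
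by Gromov's $h$-principle for symplectic immersions \cite[Section~3.4.2]{G}.
In dimension six, a small perturbation makes these spheres embedded and disjoint.

Their symplectic normal bundles are isomorphic to $N$.
Identify a neighborhood of the $i$th sphere with a neighborhood of the zero section in $N$,
and let $D_i$ be a $(d_i,g_i)$-critical operator, provided by Proposition~\ref{wall_prp} with $m$ large.
Along the zero section, $J_{D_i}$ is the sum of the complex structures of the sphere and of its normal bundle.
It is therefore tame nearby.
After shrinking the neighborhoods, we can extend these structures to an element of $\J$.

The last claim of the theorem is Lemma~\ref{clean_lmm}(2), with no reservoirs.

{\it Proof of Theorem~\ref{quintic_thm}:}
(1) Since $N_0(1)=2875$, a generic $J$ has an embedded sphere $L$ of degree one.
Choose a tubular neighborhood whose differential along $L$ is complex-linear.
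For every operator $D$, the structures $J$ and $J_D$ then agree along $L$.
Thus, a $C^0$-small change makes $J$ equal to $J_{D_1}$ near $L$,
where $D_1$ is $(d_1,g_1)$-critical.

The small multiples of $\si$ are disjoint holomorphic spheres,
and translation by any of them preserves $J_{D_1}$.
We choose $q$ of these spheres.
Near the $i$th one, we replace $J_{D_1}$ by $J_{D_i}$, where $D_i$ is $(d_i,g_i)$-critical.
This change is again $C^0$-small, and the first claim follows.

(2) Let $Y$ be the Fermat quintic and
$$L=\big\{[s,-s,at,bt,ct]\big\},\qquad a^5+b^5+c^5=0,\quad(a,b,c)\neq0.$$
In suitable coordinates, the normal bundle of $L$ in $Y$ is the kernel of
$(s^4,t^4,0):\O(1)^{\oplus3}\to\O(5)$. Thus, it is $\O(1)\oplus\O(-3)$.
Let $D_0$ be its $\bpar$-operator.
Since $H^1(N^*\otimes TL)=0$, the bundle $TY|_L$ splits holomorphically as $TL\oplus N$.

Cover $L$ by two disks, and over each choose a holomorphic tubular neighborhood inducing this splitting.
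The two differ by $O(|v|^2)$, where $v$ is the normal coordinate.
Patching them with a cutoff function on $L$, we obtain a smooth tubular neighborhood in which
$$J_0-J_{D_0}=O(|v|^2).$$
Since $d_i-1>g_i$, Proposition~\ref{wall_prp} with $m=1$ gives $(d_i,g_i)$-critical operators $D_i$
within any distance $\eta$ of $D_0$ in $C^1$.
If the changes in~(1) are cut off at a radius at most $\rho$, they have $C^1$-norm $O(\rho+\eta)$.
This proves the second claim.

\section{On the Number of Tori}\label{tori_sec}

\subsection{Resonant Tori}

Let $D$ be a real Cauchy-Riemann operator on a bundle $N$ of rank two and degree zero over a torus $T$.
A character $\rho:\pi_1(T)\to U(1)$ defines a flat complex line bundle $V_{\rho}$.
We view it as a real local system and denote the twisted operator by $D_{\rho}$.
This operator has index zero and is linear over the complex structure of $V_{\rho}$.
Near a pair $(\rho,D)$ at which its kernel has complex dimension one,
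it reduces to multiplication by a smooth complex function $\lambda(\rho,D)$.

\begin{dfn}
The operator $D$ is {\tt resonant} if\\
${}\quad$ ($R1$) $D_{\rho}$ is invertible except at four distinct characters
$\rho_1^{\pm1},\rho_2^{\pm1}$, at each of which the kernel has complex dimension one
and $\lambda(\cdot,D)$ has a nondegenerate zero;\\
${}\quad$ ($R2$) the resulting map $D'\mapsto(\rho_1,\rho_2)$, defined near $D$, is a submersion at $D$;\\
${}\quad$ ($R3$) a nonzero element of $\ker D_{\rho_1}$, viewed as a real-linear map $V_{\rho_1}^*\to N$,
is injective on every fiber.
\end{dfn}

These conditions are open in $D$ and in the complex structure of $T$.
By ($R1$), a resonant operator is invertible.
Thus, the set $\U$ of all $J\in\J$ having an embedded torus with resonant normal operator is open.

Suppose $\rho_1^{\pm1},\rho_2^{\pm1}$ are distinct and $D$ is the $\bpar$-operator
of $V_{\rho_1}^{-1}\oplus V_{\rho_2}^{-1}$.
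Then $D$ is resonant. Indeed,
$$N\otimes_{\R}V_{\rho}=\big(N\otimes_{\C}V_{\rho}\big)\oplus\big(N\otimes_{\C}V_{\rho}^{-1}\big),$$
and a line bundle of degree zero has a section only at the origin of the Jacobian,
which is a simple zero of the determinant. This gives ($R1$).
Varying the two summands gives ($R2$).
The map in ($R3$) is an isomorphism onto the first summand.

A generic holomorphic bundle of rank two and degree zero on $T$ is of this form.
Therefore, $J$ lies in the closure of $\U$ whenever it has an embedded torus
whose normal operator is complex-linear.

\begin{prp}\label{circle_prp}
For every $J\in\U$ and $n_0\in\Z^+$, every neighborhood of $J$ contains a structure
with a circle of pairwise disjoint embedded holomorphic tori of area greater than $n_0$.
\end{prp}

{\it Proof:} (1) Fix $k\ge1$. We construct the required structure $C^k$-close to $J$.
Let $T$ be a resonant torus.
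By ($R2$), after a small perturbation we may assume that $\rho_2$ has infinite order
and that $\rho_1$ has finite order $n$, where $n\ge k+2$ and $n\,\om(T)>n_0$.
Choose a smooth family $J_t$, $t\in\R^2$, of structures that keep $T$ holomorphic,
such that the perturbed structure corresponds to $t=0$ and $t\mapsto\rho_1$ is a local diffeomorphism.

Let $\vph:\widetilde T\to T$ be the cyclic unramified cover of degree $n$ defined by $\rho_1$ at $t=0$.
At $t=0$, the kernel and the cokernel of $\vph^*D$ are both isomorphic to $\C$.
A generator of $\Z_n$ acts on them by a primitive $n$th root of unity $\zeta$.

(2) Fix a tubular neighborhood of $T$.
The graph of a small section $u$ of $\vph^*N$ is an immersed surface in $X$.
Its tangent planes are $J_t$-complex if and only if $u$ solves
a $\Z_n$-equivariant first-order elliptic equation $\mathcal S_t(u)=0$.
The linearization of $\mathcal S_t$ at $u=0$ is the pullback of the normal operator.
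The Lyapunov-Schmidt reduction gives a smooth equivariant family of smooth sections $u(t,z)$, $z\in\C$,
tangent to the kernel at $(t,z)=0$, such that
$$\mathcal S_t\big(u(t,z)\big)=\kappa(t,z)\in\C,\qquad\kappa(t,\zeta z)=\zeta\,\kappa(t,z).$$
Here the cokernel is represented by a fixed space of smooth sections.

By equivariance, a monomial $z^a\bar z^b$ occurs in the Taylor series of $\kappa(t,\cdot)$
only if $a-b\equiv1$ modulo $n$. Hence
$$\kappa(t,z)=z\,p\big(t,|z|^2\big)+O\big(|z|^{n-1}\big),$$
where $p$ is smooth and is polynomial in its second variable.
Up to the identifications made, $p(t,0)$ is the function $\lambda$
for the fixed character defining $\vph$ and the normal operator of $J_t$.
By ($R1$) and the choice of $J_t$, it has a nondegenerate zero at $t=0$.
Thus, for small $r>0$ there is $t(r)=O(r^2)$ with $p(t(r),r^2)=0$.
It follows that
\begin{equation}\label{error_e}
\kappa\big(t(r),re^{i\theta}\big)=O(r^{n-1}),
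\end{equation}
together with all derivatives in $\theta$.

(3) The graphs of the sections $u(t(r),re^{i\theta})$ define a map
$$\big(\widetilde T\times S^1\big)/\Z_n\longrightarrow N.$$
After dilation of the fibers by $1/r$, this map converges in $C^{\infty}$, as $r\to0$,
to the restriction of the map in ($R3$) to a circle bundle.
The limit is an embedding.
Thus, for small $r$ the image is an embedded $3$-manifold $M_r$,
foliated by a circle of embedded tori of class $n[T]$.

By~(\ref{error_e}), the tangent planes of these tori are $J_{t(r)}$-complex up to an error $O(r^{n-1})$,
with all derivatives on $\widetilde T\times S^1$.
Conjugating $J_{t(r)}$ along $M_r$ by an automorphism of $TX|_{M_r}$
that differs from the identity by $O(r^{n-1})$, we make them exactly complex.
The dilated manifolds have tubular neighborhoods of a fixed size,
so this correction can be cut off at a distance comparable to $r$ from $M_r$.
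Each derivative in $X$ then costs at most a factor of $C/r$.
The correction thus has $C^k$-norm $O(r^{n-1-k})$, which tends to zero with $r$.

\subsection{Proof of Theorem~\ref{growth_thm}}

Part (1) follows from Proposition~\ref{circle_prp}.

For (2), let $\U_{n_0}$ be the set of $J\in\U$ that have more than $f(\om(A))$ embedded tori
with invertible normal operators in some class $A$ with $\om(A)>n_0$.
This set is open, since such tori persist.
It is also dense in $\U$.
Indeed, from a circle provided by Proposition~\ref{circle_prp}
we can select as many disjoint tori as we wish.
An arbitrarily small perturbation near each of them makes its normal operator invertible.
Every element of $\bigcap_{n_0}\U_{n_0}$ has the property stated in~(2).

For (3), consider the total space of $\O(2)\oplus\O(-4)$ over $\P^1$.
Let $\alpha$ be a section of $\O(4)$ with simple zeros.
The curves $y^2=\ep\alpha$ in the first summand are embedded tori
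with complex-linear normal operators.
They lie arbitrarily close to the zero section.
Thus, any $J$ which equals this model near an embedded sphere lies in the closure of $\U$.
As in Subsection~\ref{thm_subs}, such structures exist if $X$ is simply connected
and are $C^0$-dense if $X$ is a quintic.

Finally, a general quintic contains a smooth elliptic curve~\cite{Kl},
so its complex structure lies in the closure of $\U$.
Every smooth quintic is a limit of general ones.
Hence $J_0$ lies in the $C^{\infty}$-closure of $\U$.

\end{document}
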